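# A short proof that Hilbertian Jamison sequences are Jamison sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eisner and Grivaux proved that if some operator on a separable Banach space has uncountably many unimodular eigenvalues and satisfies $\sup_k\|T^{n_k}\|<\infty$, then so does some operator on a separable Hilbert space. We give an elementary proof, about a page long, of the strong form of their theorem. The operator is $T=\exp(i\sum_j\theta_jR_j)$, where the $R_j$ are fixed commuting involutions, and its powers are estimated by reducing the angles $n\theta_j$ modulo $2\pi$.

## 1. The theorem and earlier proofs

All spaces are complex and all operators are bounded. We write $\mathbb T$ for the unit circle and $\sigma_p(T)$ for the set of eigenvalues of $T$.

Fix a strictly increasing sequence $(n_k)_{k\ge0}$ of positive integers. It is a *Jamison sequence* if, for every operator $T$ on a separable Banach space,
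$$\sup_k\|T^{n_k}\|<\infty\quad\Longrightarrow\quad\sigma_p(T)\cap\mathbb T\text{ is at most countable}.$$
It is a *Hilbertian Jamison sequence* if this holds for every operator on a separable infinite-dimensional Hilbert space.

An operator $T$ has *perfectly spanning unimodular eigenvectors* if there is a non-atomic probability measure $\sigma$ on $\mathbb T$ with the following property: for every Borel set $B$ with $\sigma(B)=1$, the spaces $\ker(T-zI)$, $z\in B$, span a dense subspace.

Put
$$Q=\{1\}\cup\{n_k:k\ge0\},\qquad \rho(\lambda)=\sup_{n\in Q}|\lambda^n-1|\quad(\lambda\in\mathbb T).$$
Including $1$ in $Q$ replaces the usual normalization $n_0=1$.

**Theorem 1.** *The following are equivalent.*

- **(a)** $\inf\{\rho(\lambda):\lambda\in\mathbb T\setminus\{1\}\}=0$.
- **(b)** *For every $\delta>0$ there is an invertible operator $T$ on a separable infinite-dimensional Hilbert space that has perfectly spanning unimodular eigenvectors and satisfies $\sup_{n\in Q}\|T^n-I\|\le\delta$. In particular, $\sup_k\|T^{n_k}\|\le1+\delta$.*
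- **(c)** *$(n_k)$ is not a Hilbertian Jamison sequence.*
- **(d)** *$(n_k)$ is not a Jamison sequence.*

### Known results

Jamison [J] showed that $n_k=k+1$ is a Jamison sequence. Ransford and Roginskaya [RR] showed that $n_k=2^{2^k}$ is not. Badea and Grivaux proved (c) when $\sum_k(n_k/n_{k+1})^2<\infty$ [BG1]. They then proved (a)$\Leftrightarrow$(d) [BG2], by a renorming that does not preserve the Hilbert space structure. See [BG3] for a survey.

The equivalence (c)$\Leftrightarrow$(d) is the main theorem of Eisner and Grivaux [EG, Theorem 1.5]. Its strong form [EG, Theorem 2.1] gives perfect spanning and the bound $1+\delta$. Their operator is a diagonal operator plus a weighted backward shift, and their proof needs:

- an interlaced recursive choice of the weights and the eigenvalues;
- two inductive lemmas on the matrix entries of $T^n$, followed by several pages of estimates;
- an uncountable set that is perfect for the metric $\rho(\lambda\bar\mu)$, taken from [BG2];
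- Grivaux's criterion for perfect spanning [G].

Devinck [D1] adapted this proof to spaces with an unconditional Schauder decomposition. Badea, Devinck and Grivaux [BDG, Section 3] modified it to make $\sup_k\|T^{n_k}-I\|$ small. Both arguments rely on the estimates of [EG], and I know of no simpler earlier proof.

### What is new

The contribution is the proof of (a)$\Rightarrow$(b), which needs none of the four ingredients above. It gives explicit formulas for the operator, its powers and a Cantor set of eigenvectors. Section 2 proves all of Theorem 1, including the Badea–Grivaux characterization, without using any result from the papers cited.

Some ideas are borrowed. Translations on a weighted $\ell^2$ space, with characters as eigenvectors, are the starting point of [BG2] and [D2]. Cantor sets of products $\prod_j\mu_j^{\pm1}$ appear in [BG2] and [EG, Section 4.2]. The proof of (d)$\Rightarrow$(a) is the standard separation argument; see [RR, BG2].

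The new step is to translate on the auxiliary group $\bigoplus_j\mathbb Z/2\mathbb Z$ and to exponentiate a linear combination of these translations. No renorming is then needed.

Section 3 gives two further uses of the construction. It is not needed for Theorem 1.

## 2. Proof of Theorem 1

For $z\in\mathbb T$ take $\operatorname{Arg}z\in(-\pi,\pi]$. Then $|\operatorname{Arg}z|\le2|z-1|$.

### (a) implies (b)

**Step 1. Commuting involutions.** Let $\mathcal F$ be the countable set of finite subsets of $\mathbb N=\{1,2,\dots\}$. Put $w(A)=\prod_{j\in A}4^{-j}$, with empty products equal to $1$. Then $\sum_Aw(A)=\prod_j(1+4^{-j})<\infty$. Our Hilbert space is
$$H=\Big\{f:\mathcal F\to\mathbb C\ :\ \|f\|^2=\sum_{A\in\mathcal F}|f(A)|^2w(A)<\infty\Big\}.$$
For $j\in\mathbb N$ and $x\in\Omega=\{-1,1\}^{\mathbb N}$, define
$$(R_jf)(A)=f(A\,\triangle\,\{j\}),\qquad u_x(A)=\prod_{l\in A}x_l ,$$
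where $\triangle$ denotes symmetric difference.

Each $R_j$ is bounded on $H$, because $w(A\,\triangle\,\{j\})\le4^jw(A)$. Each $u_x$ is a nonzero element of $H$, because $|u_x(A)|=1$ and $w$ is summable. Directly from the definitions,
$$R_j^2=I,\qquad R_jR_l=R_lR_j,\qquad R_ju_x=x_ju_x.\tag{1}$$

**Step 2. The operator.** Given $\delta>0$, put $\eta=\frac12\log(1+\delta)$. Choose successively $\mu_j=e^{i\theta_j}$ such that
$$\theta_1\le1,\qquad 0<\theta_{j+1}\le\theta_j/3,\qquad \rho(\mu_j)\,\|R_j\|\le\eta\,2^{-j}.\tag{2}$$
This is possible by (a), since $\rho(\bar\mu)=\rho(\mu)$ and $|\operatorname{Arg}\mu|\le2\rho(\mu)$. In particular $\sum_j\theta_j\|R_j\|\le2\eta$, so we can define the invertible operator
$$T=\exp\Big(i\sum_{j\ge1}\theta_jR_j\Big).$$

**Step 3. Its powers.** Since $R_j^2=I$, we have $\exp(itR_j)=(\cos t)I+i(\sin t)R_j$, which depends only on $t$ modulo $2\pi$. Since the $R_j$ commute, for every $n\ge1$ we get
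$$T^n=\lim_{J\to\infty}\prod_{j\le J}\exp(in\theta_jR_j)=\exp\Big(i\sum_{j\ge1}\operatorname{Arg}(\mu_j^n)\,R_j\Big).$$
The last series converges in norm because $|\operatorname{Arg}(\mu_j^n)|\le n\theta_j$. The inequality $\|e^S-I\|\le e^{\|S\|}-1$ now gives
$$\|T^n-I\|\le\exp\Big(2\sum_{j\ge1}|\mu_j^n-1|\,\|R_j\|\Big)-1.\tag{3}$$
For $n\in Q$, the right side is at most $e^{2\eta}-1=\delta$, by (2).

**Step 4. Its eigenvalues.** By (1),
$$Tu_x=e^{i\varphi(x)}u_x,\qquad\text{where }\varphi(x)=\sum_{j\ge1}\theta_jx_j .$$
If $x,y\in\Omega$ first differ at the index $j$, then (2) gives
$$|\varphi(x)-\varphi(y)|\ge2\theta_j-2\sum_{l>j}\theta_l\ge\theta_j>0 .$$
Also $|\varphi|\le3/2<\pi$. Hence the continuous map $x\mapsto e^{i\varphi(x)}$ is injective, and $T$ has uncountably many unimodular eigenvalues. This already proves (c).

**Step 5. Perfect spanning.** Let $\mathbb P$ be the fair coin-tossing measure on $\Omega$, and let $\sigma$ be its image under $x\mapsto e^{i\varphi(x)}$. By injectivity, $\sigma$ has no atoms.

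Suppose that $\sigma(B)=1$ and that $f\in H$ is orthogonal to $\ker(T-zI)$ for every $z\in B$. Then, for $\mathbb P$-almost every $x$,
$$0=\langle f,u_x\rangle=\sum_{A\in\mathcal F}w(A)f(A)\prod_{j\in A}x_j .$$
The series converges uniformly in $x$, since $\sum_Aw(A)|f(A)|<\infty$ by Cauchy–Schwarz. The functions $x\mapsto\prod_{j\in A}x_j$ are orthonormal in $L^2(\mathbb P)$, so every coefficient $w(A)f(A)$ vanishes. Thus $f=0$, which proves (b).

### The other implications

**(b)$\Rightarrow$(c).** If $\sigma_p(T)\cap\mathbb T$ were countable, its complement in $\mathbb T$ would have full $\sigma$-measure and contain no eigenvalue. This contradicts perfect spanning.

**(c)$\Rightarrow$(d).** Hilbert spaces are Banach spaces.

**(d)$\Rightarrow$(a).** Let $T$ act on a separable Banach space, with $M=\sup_{n\in Q}\|T^n\|<\infty$ and $\Lambda=\sigma_p(T)\cap\mathbb T$ uncountable. Choose a unit eigenvector $e_\lambda$ for each $\lambda\in\Lambda$. The identity
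$$(\lambda^n-\mu^n)e_\lambda=(T^n-\mu^nI)(e_\lambda-e_\mu)$$
gives $\rho(\lambda\bar\mu)\le(M+1)\|e_\lambda-e_\mu\|$. Since $\Lambda$ is uncountable and the space is separable, the right side can be made arbitrarily small with $\lambda\ne\mu$. This proves (a). $\blacksquare$

**Remark.** The space $H$ is an infinite tensor product of two-dimensional Hilbert spaces, and $T$ is a tensor product of $2\times2$ matrices with eigenvalues $\mu_j^{\pm1}$ and nearly parallel eigenvectors. Infinite tensor products of *unitary* representations are used in the related study of Kazhdan sets in [BG4].

## 3. Two further uses of the construction

### Rigidity

**Corollary 2.** *The following are equivalent.*

- **(i)** *For every $\varepsilon>0$ there is $\lambda\in\mathbb T\setminus\{1\}$ with $\rho(\lambda)\le\varepsilon$ and $\lambda^{n_k}\to1$.*
- **(ii)** *Statement (b) of Theorem 1 holds with the additional conclusion $\|T^{n_k}-I\|\to0$.*
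- **(iii)** *Some operator $T$ on a separable Banach space has uncountably many unimodular eigenvalues and satisfies $T^{n_k}\to I$ strongly.*
- **(iv)** *$\lambda^{n_k}\to1$ uniformly on some uncountable subset of $\mathbb T$.*
- **(v)** *$\lambda^{n_k}\to1$ for uncountably many $\lambda\in\mathbb T$.*

*Proof.* Assume (i). In Step 2, choose each $\mu_j$ so that also $\mu_j^{n_k}\to1$ as $k\to\infty$. For $n=n_k$, the $j$th term of the series in (3) is at most $\eta2^{-j}$ and tends to $0$. Dominated convergence gives (ii).

The implications (ii)$\Rightarrow$(iii)$\Rightarrow$(v) and (ii)$\Rightarrow$(iv)$\Rightarrow$(v) are immediate or follow by applying $T^{n_k}-I$ to unit eigenvectors.

Assume (v). For each such $\lambda$, the sequence $(\lambda^n-1)_{n\in Q}$ lies in the separable space $c_0(Q)$. The distance between the sequences for $\lambda$ and $\mu$ is $\rho(\lambda\bar\mu)$. So for every $\varepsilon>0$ there are two such points $\lambda\ne\mu$ with $\rho(\lambda\bar\mu)\le\varepsilon$. Since $(\lambda\bar\mu)^{n_k}\to1$, this gives (i). $\blacksquare$

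An operator on a separable infinite-dimensional Hilbert space has perfectly spanning unimodular eigenvectors if and only if it is weakly mixing for some invariant Gaussian measure of full support; see [BM, Chapter 5] and [EG, Section 2.1]. With this standard translation, which [EG] also uses, Corollary 2 contains both characterizations of rigidity for linear systems in [EG, Theorems 1.12 and 1.13]. It also shows that they describe the same sequences.

### Other Banach spaces

Steps 2–4 use only bounded operators $R_j$ and nonzero vectors $u_x$ satisfying (1). These exist in many Banach spaces.

**Proposition 3.** *Let $\mathcal C$ be a class of nonzero Banach spaces that is closed under isomorphism. Suppose that every member of $\mathcal C$ is the direct sum of two closed subspaces belonging to $\mathcal C$. If $X\in\mathcal C$, $\delta>0$ and $(n_k)$ is not a Jamison sequence, then some operator $T$ on $X$ has uncountably many unimodular eigenvalues and satisfies $\sup_{n\in Q}\|T^n-I\|\le\delta$.*

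*Proof.* For each finite word $s$ in the signs $\pm1$ we construct a closed subspace $X_s\in\mathcal C$ and a vector $v_s\in X_s$. Start with $X_\varnothing=X$ and a unit vector $v_\varnothing$.

Given $X_s$ and $v_s$, write $X_s=Y_+\oplus Y_-$ with $Y_\pm\in\mathcal C$, and pick nonzero $y_\pm\in Y_\pm$. Choose linearly independent vectors $v_{s+},v_{s-}\in X_s$ within $4^{-|s|-1}$ of $v_s$. Some automorphism of the finite-dimensional space $\operatorname{span}\{y_+,y_-,v_{s+},v_{s-}\}$ sends $y_\pm$ to $v_{s\pm}$. Extend it by the identity on a closed complement to an automorphism $U$ of $X_s$, and set $X_{s\pm}=UY_\pm$. Then
$$X_s=X_{s+}\oplus X_{s-},\qquad v_{s\pm}\in X_{s\pm}\in\mathcal C .$$

For each $j$ we have $X=\bigoplus_{|s|=j}X_s$. Let $R_j$ act on the summand $X_s$ as multiplication by the last sign $s_j$. This is a bounded involution. For $l\le j$, both $R_l$ and $R_j$ are scalar on each of these summands, so they commute.

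For $x\in\Omega$, the limit $u_x=\lim_jv_{(x_1,\dots,x_j)}$ exists and lies within $1/3$ of $v_\varnothing$, so it is nonzero. It belongs to every $X_{(x_1,\dots,x_j)}$, so $R_ju_x=x_ju_x$. Thus (1) holds. Condition (a) holds by Theorem 1, and Steps 2–4 apply unchanged. $\blacksquare$

The spaces with an infinite unconditional Schauder decomposition form such a class: separate the even and odd summands. This recovers Devinck's theorem [D1, Section 2]. The spaces $X\neq\{0\}$ isomorphic to $X\oplus X$ form another such class.
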